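\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{An oddomorphism to $K_7$ does not force a $K_7$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oddomorphisms describe which graphs tell the two Cai--F\"urer--Immerman graphs apart by counting homomorphisms. An oddomorphism to $K_t$ is known to force a $K_t$ minor for $t\leq 5$, and not to force one for $t\geq 8$. We settle the open case $t=7$: the cube of the $21$-cycle is a triple cover of $K_7$ with no $K_7$ minor. More generally, the $k$-th power of the cycle of length $(2k+1)d$, which is a $d$-fold cover of $K_{2k+1}$, has a $K_{2k+1}$ minor if and only if $d$ is coprime to $k$. As a consequence, for $t\geq 7$, no system of linear equations over finite abelian groups gives a pair of graphs that is distinguished by $K_t$ but by no $K_t$-minor-free graph.
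\end{abstract}

\maketitle

\section{Introduction}

A finite graph can be studied by counting the maps into it. Lov\'asz \cite{Lovasz} proved in 1967 that the numbers $\hom(F,G)$, with $F$ ranging over all graphs, determine $G$ up to isomorphism. If $F$ ranges only over a class $\cC$, one obtains an equivalence relation called \textit{homomorphism indistinguishability} over $\cC$. Several familiar relaxations of isomorphism have this form. Bounded treewidth gives the Weisfeiler--Leman equivalences \cite{Dvorak}, and planarity gives quantum isomorphism \cite{MancinskaRoberson}.

To compare two such relations, one needs to know which further counts are determined by the counts from $\cC$. Following Roberson \cite{Roberson}, the class $\cC$ is \textit{homomorphism distinguishing closed} if every graph $H\notin\cC$ distinguishes some pair of graphs that is indistinguishable over $\cC$. The standard candidate for this pair consists of the two Cai--F\"urer--Immerman (CFI) graphs over $H$ \cite{CFI}. For connected $H$, Roberson showed that $F$ distinguishes the CFI graphs exactly when $F$ has a \textit{weak oddomorphism} to $H$, which is a homomorphism subject to certain parity conditions \cite[Theorem~3.13]{Roberson}. He asked whether $H$ must then be a minor of $F$ \cite[Question~5]{Roberson}.

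Complete graphs are the central targets in this question. Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young \cite{Vortex} proved that an oddomorphism to a sufficiently large complete graph forces any prescribed complete minor. It is not known, for any $t\geq 6$, whether the $K_t$-minor-free graphs form a homomorphism distinguishing closed class \cite[\S1]{Vortex}. The CFI graphs over $K_t$ are indistinguishable over this class if and only if the following statement holds:
\begin{equation}
\tag{$P_t$}
\text{every graph with an oddomorphism to $K_t$ has a $K_t$ minor.}
\end{equation}
This is true for $t\leq 4$, and Neuen and Seppelt \cite{NeuenSeppelt} proved it for $t=5$. Kristj\'ansson \cite{Kristjansson} disproved it for all sufficiently large $t$, using random triple covers of $K_t$ and a result of Drier and Linial \cite{DrierLinial}. \v{C}ert\'{\i}k \cite{Certik} then disproved it for every $t\geq 8$ by extending a graph of Kriesell and Mohr \cite{KriesellMohr}. He also showed that a counterexample needs at least $t+7$ vertices, and left the cases $t=6$ and $t=7$ open.

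In this paper we decide the case $t=7$. As in \cite{Kristjansson}, the counterexample is a triple cover. It is explicit, and the obstruction to the minor is a congruence. Write $C_n^k$ for the $k$-th power of the $n$-cycle; the remaining terms are defined in \S\ref{sec:oddomorphisms}.

\begin{theorem*}
Let $k,d\geq 1$. The graph $C_{(2k+1)d}^k$ is a $d$-fold cover of $K_{2k+1}$, and it has a $K_{2k+1}$ minor if and only if $\gcd(d,k)=1$.

In particular, $C_{21}^3$ has an oddomorphism to $K_7$ and no $K_7$ minor. The statement $(P_t)$ is false for every $t\geq 7$.
\end{theorem*}

The proof is in \S\ref{sec:minors}. We represent branch sets by arcs of a circle and count their endpoints. Bounds of this kind for circular arc graphs are known, see Narayanaswamy, Belkale, Chandran and Sivadasan \cite{NBCS}. What we need is the case of equality. There the arcs join end to end into a single closed chain that winds $k$ times around the circle, and this confines all branch sets to one residue class modulo $\gcd(n,k)$.

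The CFI graphs encode linear equations modulo $2$, so one might hope to avoid the counterexample by changing the modulus or the equations. In \S\ref{sec:linear} we rule this out. For each $t\geq 7$ we give two $K_t$-minor-free graphs that, between them, detect every inconsistency of a linear system over finite abelian groups that $K_t$ detects.

We do not decide $(P_6)$, which is now the only remaining case. Nor do we decide whether the $K_7$-minor-free graphs are homomorphism distinguishing closed.

\subsection*{Conventions and notation}
Graphs are finite and simple. The neighborhood of a vertex $a$ is $N(a)$, and $\hom(F,G)$ is the number of homomorphisms from $F$ to $G$. A \textit{$K_t$ model} in $F$ is a family of $t$ disjoint nonempty vertex sets, the \textit{branch sets}, such that each induces a connected subgraph and any two are joined by an edge. Thus $F$ has a $K_t$ minor if and only if it contains a $K_t$ model. The \textit{join} $F\vee K_s$ is obtained from $F$ by adding $s$ new vertices, each adjacent to all other vertices; we allow $s=0$.

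\section{Oddomorphisms and covers}
\label{sec:oddomorphisms}

The \textit{fibers} of a homomorphism $\varphi\colon F\to K_t$ are the sets $\varphi^{-1}(i)$ for $i\in V(K_t)$. We only need Roberson's definition \cite[Definition~3.9]{Roberson} for complete targets with $t\geq 2$.

\begin{definition}
Let $\varphi\colon F\to K_t$ be a homomorphism. A vertex $a$ of $F$ is \textit{odd} (respectively \textit{even}) if $|N(a)\cap\varphi^{-1}(j)|$ is odd (respectively even) for all $j\neq\varphi(a)$. The map $\varphi$ is an \textit{oddomorphism} if every vertex is odd or even and every fiber contains an odd number of odd vertices. It is a \textit{weak oddomorphism} if it restricts to an oddomorphism on some subgraph of $F$.
\end{definition}

Since a minor of a subgraph of $F$ is a minor of $F$, allowing weak oddomorphisms does not change the statement $(P_t)$.

The homomorphism $\varphi$ is a \textit{$d$-fold cover} if every fiber has $d$ elements and every vertex has exactly one neighbor in each fiber other than its own. A $d$-fold cover with $d$ odd is an oddomorphism in which all vertices are odd.

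\begin{example}[Powers of cycles]
\label{ex:powers}
Let $k\geq 1$ and $n\geq 2k+1$. The graph $C_n^k$ has vertex set $\Z/n$, and two vertices are adjacent if their difference is one of $\pm1,\ldots,\pm k$. These $2k$ numbers represent each nonzero residue modulo $2k+1$ exactly once. Hence $C_{2k+1}^k=K_{2k+1}$, and reduction modulo $2k+1$ is a $d$-fold cover
\begin{equation*}
C_{(2k+1)d}^k\longrightarrow K_{2k+1}.
\end{equation*}
\end{example}

To reach larger complete graphs we take joins. For $t\geq 2k+1$, set
\begin{equation*}
F(k,d,t)=C_{(2k+1)d}^k\vee K_{t-2k-1}.
\end{equation*}
We call the $t-2k-1$ added vertices \textit{apices}. Extend the cover of Example~\ref{ex:powers} to a homomorphism $\varphi\colon F(k,d,t)\to K_t$ by giving each apex a fiber of its own. Once the apices are counted with multiplicity $d$, this map still behaves like a $d$-fold cover.

\begin{proposition}
\label{prop:weights}
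Give weight $w=d$ to each apex of $F(k,d,t)$ and to each edge between two apices. Give weight $w=1$ to all other vertices and edges.
\begin{enumerate}
\item For each vertex $a$ and each $j\neq\varphi(a)$,
\begin{equation*}
\sum_{b\in N(a)\cap\varphi^{-1}(j)} w(ab)=w(a).
\end{equation*}
\item Each fiber has total weight $d$, and so does the set of edges between any two distinct fibers.
\item If $d$ is odd, then $\varphi$ is an oddomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
If $a$ is not an apex, then the sum in (1) has one term, which equals $1$. If $a$ is an apex, then the sum has either $d$ terms equal to $1$ or one term equal to $d$. This proves (1).

A fiber consists of $d$ vertices of weight $1$ or of one apex, so it has weight $d$. Summing (1) over a fiber gives the rest of (2).

If $d$ is odd, then all weights are odd. So every vertex is odd by (1), and every fiber has odd size by (2).
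\end{proof}

\section{Complete minors in powers of cycles}
\label{sec:minors}

Throughout this section, $k\geq 1$ and $n\geq 2k+1$.

\begin{theorem}
\label{thm:gcd}
The graph $C_n^k$ has no $K_{2k+2}$ minor. If it has a $K_{2k+1}$ minor, then $\gcd(n,k)=1$.
\end{theorem}

For $k=2$, the second assertion reflects the familiar fact that the square of an even cycle is planar. For general $k$ we work on the oriented circle $\T=\R/n\Z$. To each vertex $a\in\Z/n$ assign the closed arc $A_a=[a,a+k]$. These arcs have the following properties.
\begin{itemize}
\item[(A1)] Distinct vertices $a$ and $b$ are adjacent if and only if $A_a\cap A_b\neq\emptyset$.
\item[(A2)] An integer point $x$ lies in $A_a$ exactly for the $k+1$ vertices $a=x-k,\ldots,x$.
\item[(A3)] If $x$ is an integer point, then a point of the open interval $(x,x+1)$ lies in $A_a$ exactly for the $k$ vertices $a=x-k+1,\ldots,x$.
\end{itemize}

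Fix a $K_t$ model in $C_n^k$. For a branch set $B$, put
\begin{equation*}
U(B)=\bigcup_{a\in B}A_a.
\end{equation*}
By (A1), each $U(B)$ is connected, and any two of these sets intersect. Call $B$ \textit{full} if $U(B)=\T$. If $B$ is not full, then $U(B)$ is a closed arc $[\ell(B),r(B)]$ with integer endpoints, and
\begin{equation}
\label{eq:endpoints}
\ell(B)\in B \qquad\text{and}\qquad r(B)-k\in B.
\end{equation}
We call $\ell(B)$ the \textit{initial point} of $B$. Branch sets are disjoint, so their initial points are distinct.

The proof of Theorem~\ref{thm:gcd} rests on two lemmas. The first bounds $t$ and records what happens when the bound is attained.

\begin{lemma}
\label{lem:count}
We have $t\leq 2k+1$. If $t=2k+1$, then no branch set is full, and each branch set $B$ has the following two properties.
\begin{enumerate}
\item The point $\ell(B)$ lies in $U(B')$ for exactly $k$ branch sets $B'\neq B$.
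\item The arc $U(B)$ contains $\ell(B')$ for exactly $k$ branch sets $B'\neq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the number of full branch sets, and let $s=t-c$. By (A3) we have $c\leq k$. If $s=0$, then $t\leq k$ and there is nothing more to prove. So assume $s\geq 1$.

For a branch set $B$ that is not full, define
\begin{equation*}
\alpha(B)=|\{B' : \ell(B)\in U(B')\}| \qquad\text{and}\qquad \beta(B)=|\{B' : \ell(B')\in U(B)\}|,
\end{equation*}
where $B'$ ranges over the other branch sets that are not full. Counting the same pairs in two ways gives
\begin{equation}
\label{eq:doublecount}
\sum_B\alpha(B)=\sum_B\beta(B).
\end{equation}

By (A2), there are at most $k+1$ branch sets $B'$ with $\ell(B)\in U(B')$. Among them are $B$ itself and the $c$ full ones. Hence
\begin{equation}
\label{eq:upper}
\alpha(B)\leq k-c.
\end{equation}

If two closed arcs different from $\T$ intersect, then one of them contains the initial point of the other. Indeed, start at a common point and move backwards until the first of the two initial points is reached; that point lies in both arcs. Hence
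\begin{equation}
\label{eq:lower}
\alpha(B)+\beta(B)\geq s-1.
\end{equation}

Sum \eqref{eq:lower} over $B$ and apply \eqref{eq:doublecount} and \eqref{eq:upper}. We obtain $s(s-1)\leq 2s(k-c)$, and so
\begin{equation*}
t=s+c\leq 2k+1-c.
\end{equation*}

Suppose that $t=2k+1$. Then $c=0$ and $s=2k+1$. By \eqref{eq:upper} and \eqref{eq:lower}, every branch set satisfies $\alpha(B)\leq k\leq\beta(B)$. By \eqref{eq:doublecount}, all of these inequalities are equalities.
\end{proof}

The second lemma determines the position of the arcs in the extremal case.

\begin{lemma}
\label{lem:chain}
Suppose $t=2k+1$. Index the branch sets as $B_i$ for $i\in\Z/(2k+1)$, so that the initial points $p_i=\ell(B_i)$ occur in cyclic order on $\T$.
\begin{enumerate}
\item For every $i$ we have $U(B_i)=[p_i,p_{i+k}]$.
\item Every vertex belongs to a branch set, and any $k$ consecutive vertices belong to $k$ different branch sets.
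\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}(1), each point $p_j$ lies in $k+1$ of the arcs $U(B_i)$, including $U(B_j)$. By (A3), at most $k$ of these arcs contain the interval $(p_j,p_j+1)$. So some arc ends at $p_j$.

There are $2k+1$ distinct points $p_j$ and only $2k+1$ arcs. Therefore every arc ends at one of the points $p_j$. By Lemma~\ref{lem:count}(2), the initial points in $U(B_i)$ are exactly $p_i,p_{i+1},\ldots,p_{i+k}$. So $U(B_i)$ ends at $p_{i+k}$, which proves (1).

Now let $x\in\Z/n$. The interval $(x,x+1)$ is contained in $(p_j,p_{j+1})$ for some $j$. By (1), it is contained in $U(B_i)$ for the $k$ indices $i=j-k+1,\ldots,j$. By (A3), each of these $k$ branch sets contains one of the $k$ vertices $x-k+1,\ldots,x$. As the branch sets are disjoint, each contains exactly one of these vertices, and none of the vertices is left over. This proves (2).
\end{proof}

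\begin{proof}[Proof of Theorem~\ref{thm:gcd}]
The first assertion is contained in Lemma~\ref{lem:count}. For the second, fix a $K_{2k+1}$ model, indexed as in Lemma~\ref{lem:chain}, and let $g=\gcd(n,k)$. Since $g$ divides $n$, every vertex has a well-defined residue modulo $g$.

By Lemma~\ref{lem:chain}(2), two vertices of the same branch set cannot differ by any of $\pm1,\ldots,\pm(k-1)$. So the ends of an edge inside a branch set differ by $\pm k$, and they are congruent modulo $g$. Since $B_i$ is connected and contains $p_i$, all vertices of $B_i$ are congruent to $p_i$ modulo $g$.

By Lemma~\ref{lem:chain}(1) and \eqref{eq:endpoints}, the vertex $p_{i+k}-k$ lies in $B_i$. Therefore
\begin{equation*}
p_{i+k}\equiv p_i \pmod g \qquad\text{for all } i\in\Z/(2k+1).
\end{equation*}
The element $k$ generates $\Z/(2k+1)$, so all the $p_i$ are congruent modulo $g$. Thus the union of the branch sets lies in a single residue class modulo $g$. By Lemma~\ref{lem:chain}(2), this union is all of $\Z/n$. Hence $g=1$.
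\end{proof}

For the covers in Example~\ref{ex:powers}, the condition in Theorem~\ref{thm:gcd} is also sufficient.

\begin{proposition}
\label{prop:criterion}
The graph $C_{(2k+1)d}^k$ has a $K_{2k+1}$ minor if and only if $\gcd(d,k)=1$.
\end{proposition}

\begin{proof}
Let $n=(2k+1)d$. Since $k$ is coprime to $2k+1$, we have $\gcd(n,k)=\gcd(d,k)$. So the condition is necessary by Theorem~\ref{thm:gcd}.

Conversely, suppose $\gcd(n,k)=1$. Multiplication by $k$ permutes $\Z/n$, so the sets
\begin{equation*}
B_i=\{k(id+j) : 0\leq j<d\}, \qquad 0\leq i\leq 2k,
\end{equation*}
are disjoint. Each is connected by edges of difference $k$, and $U(B_i)$ is the arc of length $kd$ with initial point $kid$.

These initial points are multiples of $d$ on a circle of length $(2k+1)d$. Hence any two of them are at distance at most $kd$, and the corresponding arcs intersect. By (A1), the sets $B_i$ form a $K_{2k+1}$ model.
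\end{proof}

We can now disprove $(P_7)$. Together with Example~\ref{ex:powers} and Proposition~\ref{prop:criterion}, the next result gives the theorem stated in the introduction.

\begin{theorem}
\label{thm:K7}
For every $t\geq 7$, the graph
\begin{equation*}
F(3,3,t)=C_{21}^3\vee K_{t-7}
\end{equation*}
has an oddomorphism to $K_t$ and has no $K_t$ minor.
\end{theorem}

\begin{proof}
The oddomorphism is given by Proposition~\ref{prop:weights}(3). In a $K_t$ model, at most $t-7$ branch sets contain an apex. The others would include a $K_7$ model in $C_{21}^3$. Since $\gcd(21,3)=3$, this contradicts Theorem~\ref{thm:gcd}.
\end{proof}

\begin{remark}
The same argument applies to $C_{21m}^3$ for every odd $m$. So $(P_7)$ has infinitely many connected, vertex-transitive counterexamples. Combined with the lower bound of \cite{Certik}, Theorem~\ref{thm:K7} shows that a smallest counterexample has between $14$ and $21$ vertices.
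\end{remark}

\section{Homomorphism counts and linear systems}
\label{sec:linear}

The CFI construction extends from $\Z/2$ to systems of coset constraints over other groups; see for instance Berkholz and Grohe \cite{BerkholzGrohe}. We use the following abelian version.

\begin{definition}
A \textit{linear system} over a graph $H$ consists of
\begin{itemize}
\item a finite abelian group $M_v$ for each vertex $v$ of $H$, and
\item for each edge $uv$, with its ends in a chosen order, a subgroup $R_{uv}\leq M_u\times M_v$ and an element $c_{uv}\in M_u\times M_v$.
\end{itemize}
We define $R_{vu}$ and $c_{vu}$ by exchanging the two coordinates. The system determines two graphs $G_0$ and $G_1$ on the disjoint union of the groups $M_v$. For $\varepsilon\in\{0,1\}$, vertices $x\in M_u$ and $y\in M_v$ are adjacent in $G_\varepsilon$ if $uv\in E(H)$ and
\begin{equation*}
(x,y)\in \varepsilon\, c_{uv}+R_{uv}.
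\end{equation*}
\end{definition}

\begin{example}[CFI graphs]
Let $H$ be connected with minimum degree at least $2$. Let $M_v$ be the group of even subsets of the edges at $v$, under symmetric difference. Let $R_{uv}$ consist of the pairs $(x,y)$ such that $uv$ lies in both or in neither of $x$ and $y$. Choose $c_{uv}\notin R_{uv}$ for one edge and $c_{uv}=0$ for all others. Then $G_0$ and $G_1$ are the CFI graphs over $H$.
\end{example}

For $t\geq 7$, consider the two graphs
\begin{equation*}
F_2=F(2,2,t)=C_{10}^2\vee K_{t-5} \qquad\text{and}\qquad F_3=F(3,3,t)=C_{21}^3\vee K_{t-7}.
\end{equation*}
Neither has a $K_t$ minor. For $F_3$ this is Theorem~\ref{thm:K7}. The same proof applies to $F_2$, because $C_{10}^2$ has no $K_5$ minor by Theorem~\ref{thm:gcd}.

\begin{theorem}
\label{thm:linear}
Let $t\geq 7$, and let $G_0$ and $G_1$ be the graphs of a linear system over any graph $H$. If
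\begin{equation*}
\hom(F_2,G_0)=\hom(F_2,G_1) \qquad\text{and}\qquad \hom(F_3,G_0)=\hom(F_3,G_1),
\end{equation*}
then $\hom(K_t,G_0)=\hom(K_t,G_1)$.
\end{theorem}

We first recall when a graph distinguishes $G_0$ from $G_1$. The argument is the one used for CFI graphs in \cite{Roberson}. Both graphs have a homomorphism to $H$ that sends $M_v$ to $v$. A \textit{lift} of a homomorphism $\psi\colon F\to H$ to $G_\varepsilon$ is a homomorphism $F\to G_\varepsilon$ whose composition with this projection is $\psi$.

\begin{lemma}
\label{lem:lifts}
For every graph $F$, we have $\hom(F,G_0)=\hom(F,G_1)$ if and only if every homomorphism $F\to H$ has a lift to $G_1$.
\end{lemma}

\begin{proof}
Fix $\psi\colon F\to H$. A lift to $G_\varepsilon$ is a tuple $(x_a)$ in $\prod_{a\in V(F)}M_{\psi(a)}$ such that
\begin{equation*}
(x_a,x_b)\in\varepsilon\, c_{\psi(a)\psi(b)}+R_{\psi(a)\psi(b)} \qquad\text{for all } ab\in E(F).
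\end{equation*}
The lifts to $G_0$ form a subgroup. The set of lifts to $G_1$ is either empty or a coset of this subgroup. So $\psi$ has at most as many lifts to $G_1$ as to $G_0$, with equality exactly when it has a lift to $G_1$. Now sum over $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix a homomorphism $\psi\colon K_t\to H$. By Lemma~\ref{lem:lifts}, it suffices to lift $\psi$ to $G_1$. For distinct vertices $i,j$ of $K_t$, abbreviate $R_{ij}=R_{\psi(i)\psi(j)}$ and $c_{ij}=c_{\psi(i)\psi(j)}$.

Let $d\in\{2,3\}$, and let $\varphi\colon F_d\to K_t$ and $w$ be as in Proposition~\ref{prop:weights}. By the hypothesis and Lemma~\ref{lem:lifts}, the homomorphism $\psi\circ\varphi$ has a lift $(x_a)$ to $G_1$. Define
\begin{equation*}
y_i^{(d)}=\sum_{a\in\varphi^{-1}(i)}w(a)\,x_a \;\in\; M_{\psi(i)}.
\end{equation*}
For $i\neq j$, Proposition~\ref{prop:weights}(1) gives
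\begin{equation*}
\bigl(y_i^{(d)},y_j^{(d)}\bigr)=\sum_{ab} w(ab)\,(x_a,x_b),
\end{equation*}
where the sum runs over the edges $ab$ with $\varphi(a)=i$ and $\varphi(b)=j$. Each pair $(x_a,x_b)$ lies in $c_{ij}+R_{ij}$, and the weights add up to $d$ by Proposition~\ref{prop:weights}(2). Hence
\begin{equation*}
\bigl(y_i^{(d)},y_j^{(d)}\bigr)\in d\,c_{ij}+R_{ij}.
\end{equation*}
Set $z_i=y_i^{(3)}-y_i^{(2)}$. Then $(z_i,z_j)\in c_{ij}+R_{ij}$ for all $i\neq j$, so $(z_i)$ is a lift of $\psi$ to $G_1$.
\end{proof}

Thus, for $t\geq 7$, a pair of graphs that is distinguished by $K_t$ but by no $K_t$-minor-free graph cannot be the pair of a linear system. For $t\leq 5$, the CFI graphs over $K_t$ are such a pair. One value remains.

\begin{question}
Does every graph with an oddomorphism to $K_6$ have a $K_6$ minor?
\end{question}

The proof of Theorem~\ref{thm:linear} uses commutativity when it sums over a fiber. This leaves a second question.

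\begin{question}
Can coset constraints over nonabelian groups give two graphs that are distinguished by $K_7$ but by no $K_7$-minor-free graph?
\end{question}

\end{document}
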